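\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[left=1.4in,right=1.4in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The local Boltzmann-Gibbs principle]{A direct proof of the local Boltzmann-Gibbs principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local Boltzmann-Gibbs principle of Gon\c{c}alves and Jara for one-dimensional lattice gases and exclusion processes. One telescoping identity replaces the spectral gap inequality, the equivalence of ensembles, and the one-block, renormalization and two-blocks estimates. The proof covers every local function, and in the second-order case it improves the factor $(\log \ell)^2$ to the optimal $\log \ell$. As applications, we recover the fractional Brownian limit of additive functionals and the second-order Boltzmann-Gibbs principle.
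\end{abstract}

\maketitle

\section{Introduction}

Given a stationary Markov process $\{\eta_t; t\geq 0\}$ and a centered observable $f$, one would like to know the size and the limiting law of
\[
\Gamma_t(f)=\int_0^t f(\eta_s)\,ds
\]
for large $t$. For reversible processes, Kipnis and Varadhan \cite{KV} showed that the limit is Brownian when the variance grows linearly. In one-dimensional conservative particle systems the variance often grows faster. For the occupation time of a site in the symmetric exclusion process it is of order $t^{3/2}$ \cite{Kip}, and the limit is a fractional Brownian motion \cite{Set}. The growth is linear only if the mean of $f$, as a function of the density, vanishes to a high enough order \cite{SX}.

Gon\c{c}alves and Jara \cite{GJ} extended the fractional limit to non-gradient and non-reversible systems. Their main theorem, the \emph{local Boltzmann-Gibbs principle}, bounds the error made in $\Gamma_t(f)$ when a local function $f$ is replaced by a linear or quadratic function of the density in a box of size $\ell$. Their proof follows the multiscale scheme of \cite{Gon,GJ2}. It first derives $H_{-1}$ bounds from the sharp spectral gap, and variance bounds from a second-order equivalence of ensembles. These are then used in a one-block estimate, a renormalization step and a two-blocks estimate. The scheme is still in current use; see \cite{DS,Gab}.

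Simplifications are known for the spatially averaged, or \emph{second-order}, principle. Gon\c{c}alves, Jara and Simon \cite{GJS} removed the spectral gap but kept the multiscale analysis. Jara and Moreno Flores \cite{JMF} treated a product of two variables without either. This last argument, the closest to ours, replaces one factor at a time by means of the identity
\begin{equation}
\label{linear}
\eta(1)-\frac1\ell\sum_{x=1}^\ell\eta(x)=\sum_{j=1}^{\ell-1}\Big(1-\frac j\ell\Big)\big(\eta(j)-\eta(j+1)\big).
\end{equation}
The resulting bound is of order $t\ell$. This is the right order for the linear part of the local principle, but the quadratic part requires a bound which is logarithmic in $\ell$.

Here we move all the factors at once. Lemma \ref{key} extends \eqref{linear} to a product of $k$ centered occupation variables. The $j$-th term of the new identity still changes sign when the sites $j$ and $j+1$ are exchanged, and its squared norm is $O(j^{1-k})$. The two parts of the principle then come from the sums $\sum_{j<\ell}1$ and $\sum_{j<\ell}1/j$. In particular we obtain the factor $\log\ell$ which was expected in \cite{GJ}, where $(\log \ell)^2$ was proved. The only other ingredient is the Kipnis-Varadhan inequality, whose short proof we include.

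The identity has classical relatives. It rests on the fact that a $U$-statistic \cite{Hoe} is the mean of its leave-one-out versions. Its coefficients form a flow from one $k$-element set to the uniform law on the $k$-element subsets of a box. Flows of this kind on $\bb Z^k$ appear in the proof of P\'olya's theorem by Levin and Peres \cite{LP} and in the flow lemma of Jara and Menezes \cite{JM}. Expanding a local function in centered monomials is also standard; see for instance \cite{BGS,GYZ}. What we add is the identity in this form and the observation that it proves the whole principle. We do use the Bernoulli product structure of the invariant measure. All the models of \cite{GJ} have it, but the multiscale method also applies to systems which do not.

Section \ref{s2} describes the model and the scaling limit. Section \ref{s3} contains the two lemmas. In Section \ref{s4} we state and prove the local Boltzmann-Gibbs principle, and in Section \ref{s5} we deduce the scaling limit. Section \ref{s6} treats non-reversible exclusion processes. Results of \cite{GJ} are numbered as in its arXiv version.

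\section{Notation and results}
\label{s2}

\subsection{Lattice gas dynamics}
Let $\Omega=\{0,1\}^{\bb Z}$. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates. Write $\eta^{x,y}$ for the configuration $\eta$ with the values at $x$ and $y$ exchanged, and set
\[
\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta),\qquad \tau_xf(\eta)=f(\eta(\cdot+x)).
\]
Fix a local function $r\geq\varepsilon_0>0$ which does not depend on $\eta(0)$ or $\eta(1)$. The \emph{lattice gas} is the Markov process $\{\eta_t;t\geq0\}$ with generator
\[
Lf=\sum_{x\in\bb Z}(\tau_xr)\,\nabla_{x,x+1}f.
\]

Let $\nu_\beta$ be the Bernoulli product measure of density $\beta$, and put $\varphi_f(\beta)=\int f\,d\nu_\beta$. We fix $\rho\in(0,1)$, write $\chi=\rho(1-\rho)$, and denote by $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ the inner product and norm of $L^2(\nu_\rho)$. The process starts from $\nu_\rho$, and $\bb E_\rho$ is the corresponding expectation.

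Sections \ref{s3} and \ref{s4} use only three facts about the dynamics. The measure $\nu_\rho$ is invariant, the local functions are a core for $L$ in $L^2(\nu_\rho)$ (see \cite{Lig}), and there is $\kappa>0$ such that
\begin{equation}
\label{coercive}
\ip{g}{-Lg}\geq\kappa\sum_{j\in\bb Z}\|\nabla_{j,j+1}g\|^2\qquad\text{for all local }g.
\end{equation}
Since $\ip{g}{-Lg}=\frac12\sum_j\int(\tau_jr)(\nabla_{j,j+1}g)^2d\nu_\rho$, we can take $\kappa=\varepsilon_0/2$. The letter $c$ denotes constants which depend only on $f$, $\rho$ and $\kappa$.

\subsection{Scaling limits}
\label{s2.2}
The density fluctuation field acts on Schwartz functions $u\in\mc S(\bb R)$ by
\[
\mc Y^n_t(u)=\frac1{\sqrt n}\sum_{x\in\bb Z}\big(\eta_{tn^2}(x)-\rho\big)u(x/n).
\]
Fix $T>0$. As in \cite{GJ}, we take the convergence of this field from the literature. It plays no role in the proof of the Boltzmann-Gibbs principle.

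\begin{proposition}[\cite{Cha,Fun,Sel}]
\label{OU}
There is $D=D(\rho)>0$ such that $\mc Y^n$ converges in distribution, in the Skorohod space $\mc D([0,T],\mc S'(\bb R))$, to the stationary Ornstein-Uhlenbeck process $\mc Y$. This is the continuous centered Gaussian process with covariance
\[
\bb E[\mc Y_s(u)\mc Y_t(v)]=\chi\int_{\bb R}u\,e^{|t-s|D\Delta}v\,dx.
\]
\end{proposition}

Let $\mc I_t(u)=\int_0^t\mc Y_s(u)\,ds$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{extend}
\bb E\Big[\sup_{s\leq t}\mc I_s(u)^2\Big]\leq\chi t^2\int_{\bb R}u^2dx.
\end{equation}
So $\mc I(u)$ is defined, as a continuous process, for every $u\in L^2(\bb R)$. Put $i_\varepsilon=\varepsilon^{-1}\mathbf 1_{(0,\varepsilon]}$ and $\mc Z^\varepsilon_t=\mc I_t(i_\varepsilon)$. The principal application of the local Boltzmann-Gibbs principle is the following result, which combines Theorems 2.1, 2.4 and 2.5 of \cite{GJ}.

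\begin{theorem}
\label{limit}
As $\varepsilon\to0$, the process $\mc Z^\varepsilon$ converges in distribution in $\mc C([0,T],\bb R)$ to a fractional Brownian motion $\mc Z$ of Hurst exponent $3/4$, with
\[
\bb E[\mc Z_t^2]=\frac{4\chi}{3\sqrt{\pi D}}\,t^{3/2}.
\]
For every local function $f$, the process
\[
\Gamma^n_t(f)=\frac1{n^{3/2}}\int_0^{tn^2}\big(f(\eta_s)-\varphi_f(\rho)\big)ds
\]
converges in distribution in $\mc C([0,T],\bb R)$ to $\varphi_f'(\rho)\mc Z$ as $n\to\infty$.
\end{theorem}

\section{Two auxiliary results}
\label{s3}

Call a local function $W$ \emph{odd at $j$} if $W(\eta^{j,j+1})=-W(\eta)$ for all $\eta$. The first lemma bounds the additive functional of a sum of odd functions. The second one produces such sums.

\subsection{Variance bounds}
Stationarity and the Cauchy-Schwarz inequality give
\begin{equation}
\label{trivial}
\bb E_\rho\big[\Gamma_t(F)^2\big]\leq t^2\|F\|^2\qquad\text{for all }F\in L^2(\nu_\rho).
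\end{equation}
For odd functions there is a bound which is linear in $t$. It is a case of the Kipnis-Varadhan inequality \cite{KV,CLO}, and we recall the usual resolvent proof.

\begin{lemma}
\label{KV}
Let $F=\sum_jW_j$ be a finite sum in which $W_j$ is odd at $j$. Then, for all $t>0$,
\[
\bb E_\rho\big[\Gamma_t(F)^2\big]\leq\frac{3t}{\kappa}\sum_j\|W_j\|^2.
\]
\end{lemma}

\begin{proof}
Exchanges preserve $\nu_\rho$, so $\ip{W_j}{g}=-\frac12\ip{W_j}{\nabla_{j,j+1}g}$. By the Cauchy-Schwarz inequality and \eqref{coercive},
\[
\ip Fg^2\leq K\ip g{-Lg},\qquad K=\frac1{4\kappa}\sum_j\|W_j\|^2.
\]
This holds for local $g$, and hence on the domain of $L$. Take $g=(t^{-1}-L)^{-1}F$. The number $N=\ip Fg=t^{-1}\|g\|^2+\ip g{-Lg}$ satisfies $N^2\leq KN$, so $N\leq K$. By Dynkin's formula,
\[
\Gamma_t(F)=t^{-1}\Gamma_t(g)+g(\eta_0)-g(\eta_t)+M_t,
\]
where $M$ is a martingale with $\bb E_\rho[M_t^2]=2t\ip g{-Lg}$. The $L^2$-norm of the right-hand side is at most $3\|g\|+\sqrt{2t\ip g{-Lg}}\leq\sqrt{11tN}\leq\sqrt{11tK}$.
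\end{proof}

\subsection{A telescoping identity}
Put $\xi_x=\eta(x)-\rho$, and $\xi_A=\prod_{x\in A}\xi_x$ for finite $A\subseteq\bb Z$. These monomials span the local functions. They are orthogonal, and $\|\xi_A\|^2=\chi^{|A|}\leq1$. Let $\Lambda_m=\{1,\dots,m\}$. For $m\geq k\geq1$, define
\[
U^k_m=\binom mk^{-1}\sum_{A\subseteq\Lambda_m,\ |A|=k}\xi_A.
\]
Then $U^k_k=\xi_{\Lambda_k}$, and by orthogonality
\begin{equation}
\label{Unorm}
\|U^k_m\|^2\leq\binom mk^{-1}\leq\Big(\frac km\Big)^k.
\end{equation}

\begin{lemma}
\label{key}
For all $\ell\geq k\geq1$ we can write
\[
\xi_{\Lambda_k}-U^k_\ell=\sum_{j=1}^{\ell-1}W_j,\qquad W_j\text{ odd at }j,\qquad\|W_j\|^2\leq C_k\,j^{1-k},
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
For $m\geq k$ and $i\in\Lambda_{m+1}$, let $V_{m,i}$ be the average of $\xi_A$ over the $k$-element subsets $A$ of $\Lambda_{m+1}\setminus\{i\}$. Then $U^k_m=V_{m,m+1}$ and, by symmetry, $U^k_{m+1}$ is the average of $V_{m,1},\dots,V_{m,m+1}$. Therefore
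\begin{equation}
\label{step}
U^k_m-U^k_{m+1}=\frac1{m+1}\sum_{i=1}^{m}(V_{m,m+1}-V_{m,i})=\sum_{j=1}^m\frac j{m+1}\,(V_{m,j+1}-V_{m,j}).
\end{equation}
Exchanging the sites $j$ and $j+1$ exchanges $V_{m,j}$ and $V_{m,j+1}$, so their difference is odd at $j$. In this difference, the monomials which contain neither $j$ nor $j+1$ cancel. There remain $2\binom{m-1}{k-1}$ monomials, each with coefficient $\pm\binom mk^{-1}$. Thus
\[
\|V_{m,j+1}-V_{m,j}\|^2\leq2\binom{m-1}{k-1}\binom mk^{-2}=\frac{2k}m\binom mk^{-1}\leq2\Big(\frac km\Big)^{k+1}.
\]
Summing \eqref{step} over $k\leq m<\ell$ gives the identity, with
\[
W_j=\sum_{m=\max\{j,k\}}^{\ell-1}\frac j{m+1}\,(V_{m,j+1}-V_{m,j}).
\]
Finally, $\|W_j\|$ is at most $\sqrt{2k^{k+1}}$ times $j\sum_{m\geq j}m^{-(k+3)/2}\leq2j^{(1-k)/2}$.
\end{proof}

For $k=1$ the formula gives $W_j=(1-j/\ell)(\xi_j-\xi_{j+1})$, and we recover \eqref{linear}.

\section{The Boltzmann-Gibbs principle}
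\label{s4}

The Boltzmann-Gibbs principle, which goes back to Brox and Rost \cite{BR}, replaces a local function under a time integral by a function of the density. With $\eta^\ell=\ell^{-1}\sum_{x=1}^\ell\eta(x)$, the functions of the density which we need are
\[
Q^1_\ell=\eta^\ell-\rho,\qquad Q^2_\ell=(\eta^\ell-\rho)^2-\frac\chi\ell.
\]
The next statement is \cite[Theorem 4.3]{GJ}, with $\log\ell$ in place of $(\log\ell)^2$.

\begin{theorem}[Local Boltzmann-Gibbs principle]
\label{main}
Let $f$ be a local function with $\varphi_f(\rho)=0$. There is $c=c(f,\rho,\kappa)$ such that the following hold for all $t\geq0$ and all integers $\ell\geq1$.
\begin{itemize}
\item[i)] We have
\[
\bb E_\rho\Big[\Gamma_t\big(f-\varphi_f'(\rho)Q^1_\ell\big)^2\Big]\leq c\Big(t\ell+\frac{t^2}{\ell^2}\Big).
\]
\item[ii)] If also $\varphi_f'(\rho)=0$, then
\[
\bb E_\rho\Big[\Gamma_t\big(f-\tfrac12\varphi_f''(\rho)Q^2_\ell\big)^2\Big]\leq c\Big(t\log\ell+\frac{t^2}{\ell^3}\Big).
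\]
\end{itemize}
\end{theorem}

\subsection{Proof of the local principle}
Let $d=1$ in case i) and $d=2$ in case ii). Write $f$ as a finite sum $\sum_Aa_A\xi_A$. Choose an integer $\ell_0\geq2$ such that every set in this sum satisfies $A\subseteq(-\ell_0,\ell_0]$ and $|A|\leq\ell_0$. The finitely many values $\ell<\ell_0$ are covered by \eqref{trivial}, so assume $\ell\geq\ell_0$.

Since $\varphi_f(\beta)=\sum_Aa_A(\beta-\rho)^{|A|}$, we have
\[
b_k:=\sum_{|A|=k}a_A=\frac{\varphi_f^{(k)}(\rho)}{k!}.
\]
In particular $b_k=0$ for $k<d$. The function to be estimated is therefore
\begin{equation}
\label{split}
f-b_dQ^d_\ell=\sum_Aa_A\big(\xi_A-\xi_{\Lambda_{|A|}}\big)+\sum_{k=d}^{\ell_0}b_k\big(\xi_{\Lambda_k}-U^k_\ell\big)+R_\ell,
\end{equation}
where
\[
R_\ell=b_d\big(U^d_\ell-Q^d_\ell\big)+\sum_{k=d+1}^{\ell_0}b_kU^k_\ell.
\]

Each set $A$ can be turned into $\Lambda_{|A|}$ by finitely many exchanges of sites $j,j+1$ with $|j|<\ell_0$. If such an exchange takes $B$ to $B'$, then $\xi_B-\xi_{B'}$ is odd at $j$. Hence the first sum in \eqref{split} is a finite sum of odd functions which do not depend on $\ell$. Applying Lemma \ref{key} to the second sum, we get
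\begin{equation}
\label{decomp}
f-b_dQ^d_\ell=\sum_{|j|<\ell}W_j+R_\ell,\qquad W_j\text{ odd at }j,\qquad\|W_j\|^2\leq c(1+|j|)^{1-d}.
\end{equation}

To bound $R_\ell$, note that $Q^1_\ell=U^1_\ell$. Squaring this equality and using $\xi_x^2=\chi+(1-2\rho)\xi_x$ gives
\[
Q^2_\ell-U^2_\ell=\frac1\ell\big((1-2\rho)U^1_\ell-U^2_\ell\big).
\]
So \eqref{Unorm} yields $\|R_\ell\|^2\leq c\ell^{-d-1}$ for both values of $d$.

Now apply Lemma \ref{KV} to the sum in \eqref{decomp}, and \eqref{trivial} to $R_\ell$:
\[
\bb E_\rho\Big[\Gamma_t\big(f-b_dQ^d_\ell\big)^2\Big]\leq c\Big(t\sum_{j=1}^{\ell}j^{1-d}+\frac{t^2}{\ell^{d+1}}\Big).
\]
The sum equals $\ell$ if $d=1$, and it is at most $3\log\ell$ if $d=2$. This proves Theorem \ref{main}.\qed

\begin{remark}
In case ii), the choice $\ell=\lceil\sqrt t\,\rceil$ and the bound $\|Q^2_\ell\|^2\leq c\ell^{-2}$ give $\bb E_\rho[\Gamma_t(f)^2]\leq ct\log t$ for $t\geq2$. For the lattice gas, Gu, Yang and Zhao \cite{GYZ} proved that $\Gamma_t(f)/\sqrt{t\log t}$ has a non-degenerate Gaussian limit in this case, provided that $\varphi_f''(\rho)\neq0$. Thus $\log\ell$ cannot be replaced by $o(\log\ell)$.
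\end{remark}

\subsection{The second-order principle}
The results of \cite{GJ} on quadratic fields rest on the following estimate, which is stated there as Theorem 4.2 with a reference to \cite{GJ2} for the proof. It also follows from \eqref{decomp}. We will not use it later.

\begin{corollary}
Let $f$ be local, with $\varphi_f(\rho)=\varphi_f'(\rho)=0$. For all $t\geq0$, $\ell\geq1$ and square-summable $\{h_x;x\in\bb Z\}$,
\[
\bb E_\rho\Big[\Gamma_t\Big(\sum_xh_x\tau_x\big(f-\tfrac12\varphi_f''(\rho)Q^2_\ell\big)\Big)^2\Big]\leq c\Big(t\ell+\frac{t^2}{\ell^2}\Big)\sum_xh_x^2.
\]
\end{corollary}

\begin{proof}
If $G$ is centered and depends on $m$ consecutive sites, then $\ip{\tau_xG}{\tau_yG}=0$ for $|x-y|\geq m$. Hence $\|\sum_xh_x\tau_xG\|^2\leq2m\|G\|^2\sum_xh_x^2$. By this bound and \eqref{trivial}, we may assume that $h$ has finite support and that $\ell\geq\ell_0$. The same two bounds show that the term $R_\ell$ in \eqref{decomp} contributes at most $ct^2\ell^{-2}\sum_xh_x^2$.

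What remains is $\sum_y\widetilde W_y$, where $\widetilde W_y=\sum_{|j|<\ell}h_{y-j}\tau_{y-j}W_j$ is odd at $y$. By Young's convolution inequality,
\[
\sum_y\|\widetilde W_y\|^2\leq\Big(\sum_{|j|<\ell}\|W_j\|\Big)^2\sum_xh_x^2\leq c\ell\sum_xh_x^2,
\]
and Lemma \ref{KV} completes the proof.
\end{proof}

\section{Proof of the scaling limit}
\label{s5}

We deduce Theorem \ref{limit} from Theorem \ref{main} i). The approximation argument is that of \cite[Section 5]{GJ}, and we include it for completeness. Subtracting a constant, we assume $\varphi_f(\rho)=0$.

\subsection{Finite-dimensional distributions}
\label{s5.1}
We use twice the following fact about random vectors \cite[Theorem 3.2]{Bil}. Suppose that $X^{n,\varepsilon}\Rightarrow X^\varepsilon$ as $n\to\infty$, that $X^\varepsilon\Rightarrow X$ as $\varepsilon\to0$, and that $\lim_{\varepsilon\to0}\limsup_n\bb E|X^n-X^{n,\varepsilon}|^2=0$. Then $X^n\Rightarrow X$.

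Let $\mc I^n_t(u)=\int_0^t\mc Y^n_s(u)\,ds$. For $u\in\mc S(\bb R)$, the finite-dimensional distributions of $\mc I^n(u)$ converge to those of $\mc I(u)$, by Proposition \ref{OU} and the continuous mapping theorem. This extends to step functions $u$ of compact support: approximate $u$ in $L^2(\bb R)$ by Schwartz functions, and apply \eqref{extend} and
\[
\bb E_\rho\big[\mc I^n_t(v)^2\big]\leq\frac{\chi t^2}n\sum_xv(x/n)^2
\]
to the difference $v$.

Take $\ell=\lfloor\varepsilon n\rfloor$. Then $\Gamma^n_t(Q^1_\ell)=(\varepsilon n/\ell)\,\mc I^n_t(i_\varepsilon)$, and $\varepsilon n/\ell\to1$. Theorem \ref{main} i) at time $tn^2$ gives
\begin{equation}
\label{approx}
\limsup_{n\to\infty}\bb E_\rho\Big[\big(\Gamma^n_t(f)-\varphi_f'(\rho)\mc I^n_t(i_\varepsilon)\big)^2\Big]\leq\lim_{n\to\infty}c\Big(\frac{t\ell}n+\frac{t^2n}{\ell^2}\Big)=ct\varepsilon.
\end{equation}
Use this for $f=\xi_0$ and two values $\varepsilon,\delta$. Since $\mc I^n_t(i_\varepsilon-i_\delta)\Rightarrow\mc Z^\varepsilon_t-\mc Z^\delta_t$, Fatou's lemma gives
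\begin{equation}
\label{cauchy}
\bb E\big[(\mc Z^\varepsilon_t-\mc Z^\delta_t)^2\big]\leq ct(\varepsilon+\delta).
\end{equation}
So $\mc Z^\varepsilon_t$ has a limit $\mc Z_t$ in $L^2$. By \eqref{approx}, the finite-dimensional distributions of $\Gamma^n(f)$ converge to those of $\varphi_f'(\rho)\mc Z$.

\subsection{Tightness}
\label{s5.2}
The processes $\Gamma^n(f)$ and $\mc I^n(i_\varepsilon)$ start at $0$ and have stationary increments. The same is then true of $\mc Z^\varepsilon$ and $\mc Z$. By Kolmogorov's criterion, it suffices to bound the second moments of $\Gamma^n_t(f)$ and $\mc Z^\varepsilon_t$ by $ct^{3/2}$.

Theorem \ref{main} i), together with \eqref{trivial} for $Q^1_\ell$, gives $\bb E_\rho[\Gamma_t(f)^2]\leq c(t\ell+t^2/\ell)$. Choose $\ell=\lceil\sqrt t\,\rceil$ if $t\geq1$, and use \eqref{trivial} for $f$ if $t<1$. In both cases $\bb E_\rho[\Gamma_t(f)^2]\leq ct^{3/2}$. After rescaling,
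\[
\bb E_\rho\big[\Gamma^n_t(f)^2\big]\leq ct^{3/2}\qquad\text{for all $n$ and $t$}.
\]
Taking $f=\xi_0$ and $n\to\infty$, we get $\bb E[\mc Z_t^2]\leq ct^{3/2}$, so $\mc Z$ has a continuous version. By \eqref{extend} and \eqref{cauchy},
\[
\bb E\big[(\mc Z^\varepsilon_t)^2\big]\leq c\min\big\{t^2/\varepsilon,\ t^{3/2}+t\varepsilon\big\}\leq 2ct^{3/2},
\]
where the first entry is used for $t\leq\varepsilon^2$ and the second for $t>\varepsilon^2$. Both convergences therefore hold in $\mc C([0,T],\bb R)$.

\subsection{Identification of the limit}
\label{s5.3}
As an $L^2$-limit of centered Gaussian processes, $\mc Z$ is centered and Gaussian. For $s>0$, the integral $\int i_\varepsilon\,e^{sD\Delta}i_\varepsilon\,dx$ is bounded by $(4\pi Ds)^{-1/2}$ and tends to this value as $\varepsilon\to0$. By dominated convergence,
\[
\bb E[\mc Z_t^2]=2\chi\int_0^t\frac{t-s}{\sqrt{4\pi Ds}}\,ds=\frac{4\chi}{3\sqrt{\pi D}}\,t^{3/2}.
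\]
A centered Gaussian process with stationary increments and this variance is a fractional Brownian motion of Hurst exponent $3/4$. This proves Theorem \ref{limit}.\qed

\section{Additive functionals of exclusion processes}
\label{s6}

The proof of Theorem \ref{main} did not use reversibility, and it applies to the other models of \cite{GJ}. Let $p$ be a probability on $\bb Z\setminus\{0\}$ whose support is finite and generates $\bb Z$. The exclusion process with jump law $p$ has generator
\[
Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,\nabla_{x,y}f(\eta).
\]
The measure $\nu_\rho$ is invariant, the local functions are a core \cite{Lig}, and
\[
\ip g{-Lg}=\frac14\sum_{x,y}p(y-x)\|\nabla_{x,y}g\|^2.
\]

If $p(1)+p(-1)=1$, this is \eqref{coercive} with $\kappa=1/4$, whatever the asymmetry. For general $p$, choose a self-avoiding path $0=x_0,\dots,x_q=1$ whose steps $z$ satisfy $p(z)+p(-z)>0$. The exchange of $j$ and $j+1$ is a product of exchanges along the translated path, in which each edge is used at most twice. Exchanges preserve $\nu_\rho$, so
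\[
\|\nabla_{j,j+1}g\|\leq2\sum_{i=1}^q\|\nabla_{j+x_{i-1},j+x_i}g\|.
\]
Squaring and summing over $j$ gives \eqref{coercive}. Thus Theorem \ref{main} holds for all these processes. In particular it holds for the mean-zero exclusion process and, with a constant independent of $n$, for the weakly asymmetric one.

\begin{theorem}
Consider the exclusion process with a fixed jump law $p$ as above, or with nearest-neighbor jump laws $p_n$ depending on $n$. Assume that $\mc Y^n$ converges in distribution in $\mc D([0,T],\mc S'(\bb R))$ to a continuous process $\mc Y$, and define $\mc Z^\varepsilon$ from $\mc Y$ as in Section \ref{s2.2}. Then there is a process $\mc Z$ such that, for every local $f$,
\[
\mc Z^\varepsilon\Rightarrow\mc Z\quad\text{and}\quad\Gamma^n(f)\Rightarrow\varphi_f'(\rho)\mc Z\qquad\text{in }\mc C([0,T],\bb R).
\]
\end{theorem}

\begin{proof}
By the central limit theorem under $\nu_\rho$, each $\mc Y_t$ is a white noise of variance $\chi$, so \eqref{extend} holds. Sections \ref{s5.1} and \ref{s5.2} use only this bound, stationarity, the convergence of $\mc Y^n$ and Theorem \ref{main}.
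\end{proof}

With the same density limits as input, this gives the limit theorems for $\Gamma^n$ in \cite[Section 6]{GJ}. If $\mc Y$ is an Ornstein-Uhlenbeck process with diffusion coefficient $D$ and drift $v$, the computation of Section \ref{s5.3} with the shifted heat kernel shows that $\mc Z$ is Gaussian, with stationary increments and
\[
\bb E[\mc Z_t^2]=2\chi\int_0^t\frac{(t-s)\,e^{-v^2s/(4D)}}{\sqrt{4\pi Ds}}\,ds.
\]
If $\rho=1/2$ and $p_n(\pm1)=\frac12(1\pm a/\sqrt n)$, then $\mc Y$ is the stationary Hopf-Cole solution of the stochastic Burgers equation \cite{BG}, and $\mc Z$ is the process constructed in \cite[Theorem 6.6]{GJ}.

\begin{thebibliography}{99}

\bibitem{BGS} C. Bernardin, P. Gon\c{c}alves and S. Sethuraman, \emph{Occupation times of long-range exclusion and connections to KPZ class exponents}, Probab. Theory Related Fields \textbf{166} (2016), 365--428.

\bibitem{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. \textbf{183} (1997), 571--607.

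\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BR} T. Brox and H. Rost, \emph{Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities}, Ann. Probab. \textbf{12} (1984), 742--759.

\bibitem{Cha} C.-C. Chang, \emph{Equilibrium fluctuations of nongradient reversible particle systems}, in Nonlinear Stochastic PDEs, IMA Vol. Math. Appl. \textbf{77}, Springer, 1996, 41--51.

\bibitem{CLO} C.-C. Chang, C. Landim and S. Olla, \emph{Equilibrium fluctuations of asymmetric simple exclusion processes in dimension $d\geq3$}, Probab. Theory Related Fields \textbf{119} (2001), 381--409.

\bibitem{DS} H. Da Cunha and M. Sasada, \emph{Stationary fluctuations for an exclusion process with mass and energy conservation}, arXiv:2606.01937.

\bibitem{Fun} T. Funaki, \emph{Equilibrium fluctuations for lattice gas}, in It\^o's Stochastic Calculus and Probability Theory, Springer, 1996, 63--72.

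\bibitem{Gab} S. Gabriel, \emph{Equilibrium fluctuations of the weakly asymmetric inclusion process}, arXiv:2608.29957.

\bibitem{Gon} P. Gon\c{c}alves, \emph{Central limit theorem for a tagged particle in asymmetric simple exclusion}, Stochastic Process. Appl. \textbf{118} (2008), 474--502.

\bibitem{GJ2} P. Gon\c{c}alves and M. Jara, \emph{Universality of KPZ equation}, arXiv:1003.4478.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara, \emph{Scaling limits of additive functionals of interacting particle systems}, Comm. Pure Appl. Math. \textbf{66} (2013), 649--677; arXiv:1103.3722.

\bibitem{GJS} P. Gon\c{c}alves, M. Jara and M. Simon, \emph{Second order Boltzmann-Gibbs principle for polynomial functions and applications}, J. Stat. Phys. \textbf{166} (2017), 90--113; arXiv:1507.06076.

\bibitem{GYZ} C. Gu, L. Yang and L. Zhao, \emph{Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases}, arXiv:2606.13442.

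\bibitem{Hoe} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{JM} M. Jara and O. Menezes, \emph{Non-equilibrium fluctuations of interacting particle systems}, arXiv:1810.09526.

\bibitem{JMF} M. Jara and G. R. Moreno Flores, \emph{Scaling of the Sasamoto-Spohn model in equilibrium}, Electron. Commun. Probab. \textbf{24} (2019); arXiv:1810.09875.

\bibitem{Kip} C. Kipnis, \emph{Fluctuations des temps d'occupation d'un site dans l'exclusion simple sym\'etrique}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 21--35.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{P\'olya's theorem on random walks via P\'olya's urn}, Amer. Math. Monthly \textbf{117} (2010), 220--231.

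\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Sel} S. Sellami, \emph{Equilibrium density fluctuations of a one-dimensional non-gradient reversible model: the generalized exclusion process}, Markov Process. Related Fields \textbf{5} (1999), 21--51.

\bibitem{Set} S. Sethuraman, \emph{Central limit theorems for additive functionals of the simple exclusion process}, Ann. Probab. \textbf{28} (2000), 277--302.

\bibitem{SX} S. Sethuraman and L. Xu, \emph{A central limit theorem for reversible exclusion and zero-range particle systems}, Ann. Probab. \textbf{24} (1996), 1842--1870.

\end{thebibliography}

\end{document}
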